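\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand\R{\mathbb{R}}
\newcommand\Pac{P_{\mathrm{ac}}}
\newcommand\re{\operatorname{Re}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\begin{document}

\title[A short proof of the Coulomb dispersive estimate]{A Short Proof of the Sharp Dispersive Estimate for the Attractive Coulomb Potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Gao, Jia and Zhang that the absolutely continuous part of the evolution generated by $-\Delta-Z|x|^{-1}$ on $\R^3$, $Z>0$, maps $L^1$ to $L^\infty$ with norm $O(|t|^{-3/2}+Z|t|^{-1})$. Starting from Hostler's formula, we use only integration by parts and the one-dimensional van der Corput lemma. An exact identity moves the kernel away from antipodal pairs of points and replaces the multidimensional stationary phase analysis. The same computation gives the long-time lower bound, with leading term $Z/(4\pi|t|)$.
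\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background and motivation}

Let
\[
H_Z=-\Delta-\frac{Z}{|x|},\qquad Z>0,\quad x\in\R^3,
\]
be the hydrogen Hamiltonian, and let $H_0=-\Delta$. The free group $e^{-itH_0}$ maps $L^1$ to $L^\infty$ with norm $(4\pi|t|)^{-3/2}$. On the continuous subspace, this rate persists for potentials that decay fast enough and have no threshold eigenvalue or resonance; see Journ\'e, Soffer and Sogge \cite{JSS} and Beceanu and Goldberg \cite{BG}.

The Coulomb potential decays too slowly for those results to apply. With the repulsive sign, Black, Toprak, Vergara and Zou \cite{BTVZ} obtained the free rate for radial data and large times. For attractive slowly decaying potentials, Fournais and Skibsted \cite{FS} showed that the optimal rate of local decay is $|t|^{-1}$, and Hoshiya and Taira \cite{HT} proved the dispersive estimate on the line.

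The sharp estimate for $H_Z$ is due to Gao, Jia and Zhang \cite{GJZ}, whose proof is the only one we know of. They express the propagator through Hostler's formula and bound its derivative in the coupling constant, which is an oscillatory integral in three variables. This requires a decomposition into many regions, a study of the critical points and their Hessians, and uniform stationary phase estimates in one, two and three dimensions. Their lower bound is a separate argument with radial Coulomb waves. The purpose of this paper is to obtain both bounds without that analysis.

\subsection{Main results}

The operator $H_Z$ is self-adjoint on $H^2(\R^3)$, with spectrum $\{-Z^2/(4n^2):n\ge1\}\cup[0,\infty)$; see \cite[Chapter~10]{Te}. Write
\[
U_Z(t)=e^{-itH_Z}\Pac(H_Z),
\]
where $\Pac$ projects onto the absolutely continuous subspace. As usual, $U_Z(t)$ is estimated on $L^1\cap L^2$ and extended to $L^1$ by density.

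\begin{theorem}[Gao--Jia--Zhang]\label{thm:main}
With an absolute constant $C$, one has
\begin{equation}\label{eq:main}
\|U_Z(t)f\|_{L^\infty}\le C\big(|t|^{-3/2}+Z|t|^{-1}\big)\|f\|_{L^1}
\end{equation}
for all $Z>0$, $t\neq0$ and $f\in L^1(\R^3)$. More precisely,
\begin{equation}\label{eq:difference}
\|U_Z(t)-e^{-itH_0}\|_{L^1\to L^\infty}\le CZ|t|^{-1}.
\end{equation}
\end{theorem}

Proposition~\ref{prop:lower} shows that \eqref{eq:main} is sharp when $Z^2|t|$ is large.

\begin{remark}[The method]
Scale to $t=1$. The kernel depends only on
\begin{equation}\label{eq:LR}
L=|x|+|y|,\qquad R=\sqrt{L^2-|x-y|^2}\in[0,L],
\end{equation}
and $R$ vanishes when $x$ and $y$ point in opposite directions. The Coulomb correction has the form $\int(e^{iZ\sigma}-1)\widehat M(\sigma)\,d\sigma$, where $\widehat M$ is an integral over the energy that does not depend on $Z$. For $L\le1$ we integrate by parts in the energy. For $L\ge1$ we ignore all oscillation in $\sigma$. The van der Corput lemma and the decay of a Bessel function then give the bound $Z(L/R)^{1/2}$, which suffices when $R$ is comparable to $L$. To reach that region we increase $R$ while keeping $|x-y|$ fixed. The resulting change in the integrand is an exact $\sigma$-derivative, whose primitive obeys the same estimate. Since $R^{-1/2}$ is integrable at $0$, nothing is lost.
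\end{remark}

\begin{remark}[Relation to earlier work]
From \cite{GJZ} we take the use of Hostler's formula, the subtraction of the free kernel, the integration variables (our $u$ and $1/\sigma$ are essentially their $y$ and $\nu$), the concavity of the phase in $u$, and the treatment of a boundary term by the sine integral. No result of that paper is assumed. The variable $\sigma$ is the auxiliary time of Duru and Kleinert \cite{DK}. The identity in Lemma~\ref{lem:transport} was suggested by the closed formula of Hostler and Pratt \cite{HP}. It is an off-diagonal, continuous-spectrum form of March's relation \cite{Ma} between the radial derivative of a Coulomb density and its $s$-wave part. Our contribution is to combine it with the $Z$-independent estimate of Lemma~\ref{lem:osc}.
\end{remark}

\subsection{Organization of the paper}

Section~\ref{sec:spectral} represents the Coulomb correction to the spectral measure by an absolutely convergent integral. Theorem~\ref{thm:main} is proved in Section~\ref{sec:dispersive}, and the lower bound in Section~\ref{sec:lower}.

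\subsection{Notation}

The constants in $\lesssim$ and $O(\cdot)$ are absolute. We use the following standard facts about Bessel functions \cite[Chapter~10]{NIST}, for real $w\ne0$ and complex $\zeta\neq0$:
\begin{gather}
J_0(w)=I_0(\pm iw)=\frac1\pi\int_0^\pi e^{iw\cos\theta}\,d\theta,
\quad J_0'=-J_1,\quad (wJ_1)'=wJ_0,\label{eq:bessel-id}\\
|J_0(w)|+|J_1(w)|\lesssim|w|^{-1/2},\qquad
|I_0(\zeta)|\lesssim|\zeta|^{-1/2}e^{|\re\zeta|}.\label{eq:bessel-bd}
\end{gather}
In particular $J_0$ is even, $J_1$ is odd, and $|J_0^{(j)}|\le1$ on $\R$ for all $j\ge0$.

\section{The Spectral Measure}\label{sec:spectral}

Let $L$ and $R$ be as in \eqref{eq:LR}. If $\vartheta$ is the angle between $x$ and $y$, then $R=2\sqrt{|x||y|}\cos(\vartheta/2)$. Hence $R>0$ almost everywhere, and $R^{-1/2}$ is locally integrable on $\R^6$. We assume $0<R\le L$ from now on.

\subsection{Review of the Coulomb Green's function}

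We quote Hostler's formula \cite{Ho}, \cite[(2.20)]{SD}. For $Z\ge0$, real $q>Z/2$ and $x\ne y$, the kernel of $(H_Z+q^2)^{-1}$ is
\begin{equation}\label{eq:hostler}
\frac q{4\pi}\int_0^\infty e^{Zs/q}\,e^{-qL\coth s}\,
I_0\Big(\frac{qR}{\sinh s}\Big)\frac{ds}{\sinh^2s}.
\end{equation}
(The form in \cite{SD} corresponds to the substitution $s=\log\coth(\rho/2)$.) For $Z=0$ this equals $e^{-q|x-y|}/(4\pi|x-y|)$.

\subsection{The spectral measure}

For $\lambda>0$ and $\sigma\in\R\setminus\{0\}$, put
\begin{gather*}
b=\frac{\sqrt\lambda}{\sinh(\sigma\sqrt\lambda)},\qquad
c=\sqrt\lambda\coth(\sigma\sqrt\lambda),\\
M(\lambda,\sigma;L,R)=b^2e^{iLc}J_0(Rb).
\end{gather*}
Since $|b|\le|\sigma|^{-1}$, we have $|M|\lesssim R^{-1/2}|\sigma|^{-3/2}$, and therefore
\begin{equation}\label{eq:absolute}
\int_\R|e^{iZ\sigma}-1|\,|M|\,d\sigma\lesssim Z^{1/2}R^{-1/2}
\qquad\text{for all }\lambda>0.
\end{equation}

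\begin{proposition}\label{prop:kernel}
For $\re z>0$, the operator $e^{-zH_Z}\Pac(H_Z)-e^{-zH_0}$, tested against functions in $C_c^\infty(\R^3)$, has the kernel $-D(L,R)/(8\pi^2)$, where
\begin{equation}\label{eq:D}
D(L,R)=\int_0^\infty\!\!\int_\R e^{-z\lambda}(e^{iZ\sigma}-1)M\,d\sigma\,d\lambda.
\end{equation}
This integral converges absolutely.
\end{proposition}

\begin{proof}
Let $\Gamma(q;x,y)$ be the expression \eqref{eq:hostler} with $e^{Zs/q}-1$ in place of $e^{Zs/q}$, and let
\[
\Omega=\{q\in\mathbb C:\ \re q\ge0,\ |q-Z/2|>Z/2\}.
\]
On $\Omega$ we have $\re(Z/q)<1$, so $|e^{Zs/q}-1|\le|Z/q|\,se^s$. By \eqref{eq:bessel-bd} and $R\le L\cosh s$, the integrand of $\Gamma$ is bounded by a multiple of
\[
R^{-1/2}\,se^s(\sinh s)^{-3/2},
\]
locally uniformly in $q\in\Omega$. This is integrable in $s$ and locally integrable in $(x,y)$. Thus, for $f,g\in C_c^\infty$, the function $\langle\Gamma(q)f,g\rangle$ is continuous on $\Omega$ and holomorphic in its interior. The interior is connected and contains $(Z,\infty)$, and there $-q^2$ lies in the resolvent sets of $H_Z$ and $H_0$. By analytic continuation,
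\[
\langle(H_Z+q^2)^{-1}f,g\rangle=\langle(H_0+q^2)^{-1}f,g\rangle+\langle\Gamma(q)f,g\rangle
\]
in the interior of $\Omega$.

The right side is continuous up to the points $q=\mp i\sqrt\lambda$, which correspond to $-q^2=\lambda\pm i0$. By Stone's formula, $H_Z$ is purely absolutely continuous on $(0,\infty)$. The rest of its spectrum is countable, so $\Pac(H_Z)=\mathbf 1_{(0,\infty)}(H_Z)$. The substitutions $s=\pm\sigma\sqrt\lambda$ give
\[
\Gamma(\mp i\sqrt\lambda)=\mp\frac i{4\pi}\int_{\pm\sigma>0}(e^{iZ\sigma}-1)M\,d\sigma.
\]
Hence the spectral densities of $H_Z$ and $H_0$ at $\lambda>0$ differ by
\[
\frac{\Gamma(-i\sqrt\lambda)-\Gamma(i\sqrt\lambda)}{2\pi i}
=-\frac1{8\pi^2}\int_\R(e^{iZ\sigma}-1)M\,d\sigma.
\]
Integrate against $e^{-z\lambda}\,d\lambda$. Fubini's theorem applies by \eqref{eq:absolute}.
\end{proof}

\section{Dispersive estimates for the Schr\"odinger propagator}\label{sec:dispersive}

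\subsection{Reduction to estimating \texorpdfstring{$D$}{D}}

For $t>0$, the dilation $T_tf(x)=f(\sqrt t\,x)$ satisfies $H_{Z\sqrt t}T_t=tT_tH_Z$. Negative times are covered by taking adjoints. Thus
\begin{equation}\label{eq:scaling}
\|U_Z(t)\|_{L^1\to L^\infty}=|t|^{-3/2}\|U_{Z\sqrt{|t|}}(1)\|_{L^1\to L^\infty},
\end{equation}
and likewise for the difference in \eqref{eq:difference}. It is therefore enough to treat $t=1$ with arbitrary $Z>0$. We take $z=\varepsilon+i$ with $\varepsilon>0$ in \eqref{eq:D}, and prove that
\begin{equation}\label{eq:goal}
|D(L,R)|\lesssim Z\qquad(0<R\le L),
\end{equation}
uniformly in $\varepsilon$. Writing $\widehat F=\int_0^\infty e^{-z\lambda}F\,d\lambda$, we have
\begin{equation}\label{eq:D-sigma}
D(L,R)=\int_\R(e^{iZ\sigma}-1)\widehat M(\sigma;L,R)\,d\sigma.
\end{equation}

In terms of $u=\lambda\sigma^2$, we have $b=\beta(u)/\sigma$ and $c=\gamma(u)/\sigma$, where $\beta(u)=\sqrt u/\sinh\sqrt u$ and $\gamma(u)=\sqrt u\coth\sqrt u$. With $p_n=\pi^2n^2$, Euler's expansions \cite[\S4.36]{NIST} read
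\begin{equation}\label{eq:euler}
\beta=\prod_{n\ge1}\frac{p_n}{u+p_n}=1+2\sum_{n\ge1}\frac{(-1)^nu}{u+p_n},
\qquad
\gamma=1+2\sum_{n\ge1}\frac{u}{u+p_n}.
\end{equation}
They show that $\log\beta$ and $\gamma$ are smooth on $[0,\infty)$, with bounded derivatives of every positive order. So for $j=1,2,3$,
\begin{equation}\label{eq:beta}
0<\beta\le1,\qquad |\beta^{(j)}|\lesssim\beta\lesssim e^{-\sqrt u/2},\qquad|\gamma^{(j)}|\lesssim1.
\end{equation}

\subsection{The case \texorpdfstring{$L\le1$}{L at most 1}}

Here the main term comes from the threshold $\lambda=0$. It is given by
\[
\Theta(L,R)=\int_{-1}^1(e^{iZ\sigma}-1)\,e^{iL/\sigma}J_0(R/\sigma)\,\frac{d\sigma}{\sigma^2}.
\]

\begin{proposition}\label{prop:near}
If $0<R\le L\le1$, then
\[
D(L,R)=z^{-1}\Theta(L,R)+O\big(\log(1+Z)\big),\qquad|\Theta(L,R)|\lesssim Z.
\]
In particular, \eqref{eq:goal} holds for $L\le1$.
\end{proposition}

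\begin{proof}
We have $M=\sigma^{-2}\beta^2e^{iL\gamma/\sigma}J_0(R\beta/\sigma)$ and $\int_0^\infty\beta(\lambda\sigma^2)^2\,d\lambda\lesssim\sigma^{-2}$. Thus $|\widehat M|\lesssim\sigma^{-4}$, which we use for $|\sigma|>1$.

For $|\sigma|\le1$, each $u$-derivative of $M$ costs at most a factor $C/|\sigma|$, by \eqref{eq:beta} and $R\le L\le1$. Since $\partial_\lambda=\sigma^2\partial_u$,
\[
|\partial_\lambda^jM|\lesssim|\sigma|^{j-2}\beta(\lambda\sigma^2)^2\qquad(0\le j\le3).
\]
As $|z|\ge1$, three integrations by parts give
\[
\widehat M=\sum_{j=0}^2\frac{\partial_\lambda^jM|_{\lambda=0}}{z^{j+1}}
+\frac1{z^3}\int_0^\infty e^{-z\lambda}\partial_\lambda^3M\,d\lambda
=\frac{e^{iL/\sigma}J_0(R/\sigma)}{z\sigma^2}+O(|\sigma|^{-1}).
\]
Inserting these two estimates in \eqref{eq:D-sigma}, we find
\[
|D-z^{-1}\Theta|\lesssim\int_0^\infty\min(1,Z\sigma)\min(\sigma^{-1},\sigma^{-4})\,d\sigma\lesssim\log(1+Z).
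\]

To bound $\Theta$, let $\delta=\min(1,1/Z)$ and write
\[
e^{iZ\sigma}-1=\omega(\sigma)+iZ\sigma\mathbf 1_{|\sigma|\le\delta}.
\]
Then $|\omega(\sigma)|\le2\min(1,Z^2\sigma^2)$ on $[-1,1]$. With $\nu=1/|\sigma|$, the linear term contributes $-2Z\int_{1/\delta}^\infty\sin(L\nu)J_0(R\nu)\,d\nu/\nu$ to $\Theta$. By \eqref{eq:bessel-id},
\[
\sin(L\nu)J_0(R\nu)=\frac1\pi\int_0^\pi\sin\big((L+R\cos\theta)\nu\big)\,d\theta,
\]
and $L+R\cos\theta>0$ for $\theta<\pi$. The function $S(a)=\int_a^\infty w^{-1}\sin w\,dw$ is bounded and continuous on $[0,\infty)$. Truncating the $\nu$-integral and using bounded convergence in $\theta$, we obtain
\begin{equation}\label{eq:Theta}
\Theta=\int_{-1}^1\frac{\omega(\sigma)}{\sigma^2}e^{iL/\sigma}J_0(R/\sigma)\,d\sigma
-\frac{2Z}\pi\int_0^\pi S\Big(\frac{L+R\cos\theta}\delta\Big)\,d\theta.
\end{equation}
Hence $|\Theta|\le8Z+2Z\sup|S|$.
\end{proof}

\subsection{The case \texorpdfstring{$L\ge1$}{L at least 1}}

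Alongside $M$ we consider
\[
N(\lambda,\sigma;L,R)=b\,e^{iLc}J_1(Rb).
\]
We use the van der Corput lemma in the following form \cite[Chapter~VIII, \S1.2, Proposition~2]{St}. If $\Phi$ is real and smooth on a bounded interval $I$, $\Phi'$ is monotone, and $|\Phi^{(j)}|\ge\mu>0$ on $I$ for $j=1$ or $j=2$, then $|\int_Ie^{i\Phi}|\lesssim\mu^{-1/j}$.

\begin{lemma}\label{lem:osc}
If $L\ge1$ and $0<R\le L$, then
\[
\int_\R\big(|\sigma\widehat M|+|\widehat N|\big)\,d\sigma\lesssim(L/R)^{1/2}.
\]
\end{lemma}

\begin{proof}
Fix $\sigma\neq0$, and put $\rho=R/|\sigma|$ and $\eta=\varepsilon/\sigma^2$.

\emph{The amplitude.} For $w>0$ let $h(w)=e^{-iw}(J_0(w)+iJ_1(w))$. By \eqref{eq:bessel-id}, $wh'(w)=-ie^{-iw}J_1(w)$, so $|h|+|wh'|\lesssim w^{-1/2}$. Write $J_0$ and $J_1$ as the real and imaginary parts of $e^{iw}h(w)$ at $w=\rho\beta$, and substitute $u=\lambda\sigma^2$. Each of $\sigma\widehat M$ and $\widehat N$ becomes a linear combination, with coefficients of modulus $\frac12|\sigma|^{-3}$, of two integrals
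\begin{equation}\label{eq:model}
\int_0^\infty e^{i\Phi(u)}A(u)e^{-\eta u}\,du,\qquad
\Phi=-\frac u{\sigma^2}+\frac\psi\sigma,\qquad\psi=L\gamma\pm R\beta.
\end{equation}
Here $A$ is $\beta^2h(\rho\beta)$ or $\beta h(\rho\beta)$, or the complex conjugate of one of these. In all cases \eqref{eq:beta} gives
\begin{equation}\label{eq:amplitude}
|A|+|A'|\lesssim\rho^{-1/2}\beta^{1/2}\lesssim\rho^{-1/2}e^{-\sqrt u/4}.
\end{equation}

\emph{The phase.} By \eqref{eq:euler},
\[
\psi'=2\sum_{n\ge1}\frac{a_np_n}{(u+p_n)^2},\qquad
-\psi''=4\sum_{n\ge1}\frac{a_np_n}{(u+p_n)^3},\qquad a_n=L\pm(-1)^nR.
\]
Every $a_n$ lies in $[0,2L]$, one of $a_1,a_2$ is at least $L$, and $\sum p_n^{-1}=1/6$. Therefore
\[
0\le\psi'\le\tfrac23L,\qquad-\psi''\gtrsim L(1+u)^{-3}.
\]
Thus $\Phi'$ is monotone and $|\Phi''|\gtrsim L|\sigma|^{-1}(1+u)^{-3}$. If $|\sigma|\le1/L$, then also $|\Phi'|\ge1/(3\sigma^2)$. By the van der Corput lemma, the primitive $P(u)=\int_0^ue^{i\Phi}$ satisfies
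\[
|P(u)|\lesssim m(\sigma)(1+u)^{3/2},\qquad
m(\sigma)=\begin{cases}\sigma^2,&|\sigma|\le1/L,\\(|\sigma|/L)^{1/2},&|\sigma|>1/L.\end{cases}
\]

\emph{Conclusion.} Integrate by parts in \eqref{eq:model}, using $e^{i\Phi}=P'$. The boundary terms vanish. By \eqref{eq:amplitude} and $\int_0^\infty\eta e^{-\eta u}\,du=1$, the integral is at most
\[
\int_0^\infty|P|\big(|A'|+|A|\,\eta e^{-\eta u}\big)\,du\lesssim m(\sigma)\rho^{-1/2}
\]
in modulus. Hence $|\sigma\widehat M|+|\widehat N|\lesssim R^{-1/2}|\sigma|^{-5/2}m(\sigma)$. Finally,
\[
\int_0^\infty\sigma^{-5/2}m(\sigma)\,d\sigma=2L^{-1/2}+L^{1/2}\le3L^{1/2}.\qedhere
\]
\end{proof}

By \eqref{eq:D-sigma} and $|e^{iZ\sigma}-1|\le Z|\sigma|$, the lemma gives
\begin{equation}\label{eq:lossy}
|D(L,R)|\lesssim Z(L/R)^{1/2}\qquad(L\ge1).
\end{equation}
We remove the factor $(L/R)^{1/2}$ by moving along a hyperbola on which $L^2-R^2$ is constant.

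\begin{lemma}\label{lem:transport}
Let $0<R\le L$, and put $\ell(r)=\sqrt{L^2-R^2+r^2}$ for $R\le r\le L$. Then
\[
D(L,R)=D(\ell(L),L)+Z\int_R^L\!\!\int_\R e^{iZ\sigma}\widehat N(\sigma;\ell(r),r)\,d\sigma\,\frac{dr}{\ell(r)}.
\]
\end{lemma}

\begin{proof}
Evaluate $M$ and $N$ at $(\ell(r),r)$. We have $\ell'=r/\ell$, $\partial_\sigma b=-bc$ and $\partial_\sigma c=-b^2$. By \eqref{eq:bessel-id}, $\partial_b(bJ_1(rb))=rbJ_0(rb)$. Differentiation therefore gives
\[
\ell\,\frac{dM}{dr}=b^2e^{i\ell c}\big(irc\,J_0(rb)-\ell b\,J_1(rb)\big)=-i\,\partial_\sigma N.
\]
Since $\ell(R)=L$, it follows that
\[
M(\lambda,\sigma;L,R)-M(\lambda,\sigma;\ell(L),L)=i\,\partial_\sigma Q,
\qquad Q=\int_R^LN\,\frac{dr}{\ell(r)}.
\]
By \eqref{eq:bessel-bd}, $|N|\lesssim r^{-1/2}|b|^{1/2}\le r^{-1/2}|\sigma|^{-1/2}$. So $(e^{iZ\sigma}-1)Q$ tends to zero as $\sigma\to0$ and as $\sigma\to\pm\infty$. Integrating by parts on each half-line, we get
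\[
\int_\R(e^{iZ\sigma}-1)\,i\,\partial_\sigma Q\,d\sigma=Z\int_\R e^{iZ\sigma}Q\,d\sigma.
\]
Now integrate against $e^{-z\lambda}\,d\lambda$. The triple integral on the right converges absolutely, because $\int_\R|b|^{1/2}\,d\sigma=C\lambda^{-1/4}$ and $\re z>0$. Fubini's theorem gives the stated identity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $L\ge1$. For $R\le r\le L$ we have $r\le L\le\ell(r)\le\sqrt2L$. We may therefore apply \eqref{eq:lossy} at $(\ell(L),L)$ and Lemma~\ref{lem:osc} at $(\ell(r),r)$. Lemma~\ref{lem:transport} then yields
\[
|D(L,R)|\lesssim Z+Z\int_R^L\frac{dr}{\sqrt{r\,\ell(r)}}
\le Z+\frac Z{\sqrt L}\int_0^L\frac{dr}{\sqrt r}=3Z.
\]
Together with Proposition~\ref{prop:near}, this proves \eqref{eq:goal}. By Proposition~\ref{prop:kernel},
\[
\big|\big\langle(e^{-zH_Z}\Pac(H_Z)-e^{-zH_0})f,g\big\rangle\big|\lesssim Z\|f\|_{L^1}\|g\|_{L^1}
\qquad(f,g\in C_c^\infty).
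\]
As $\varepsilon\downarrow0$, the operator on the left converges strongly on $L^2$ to $U_Z(1)-e^{-iH_0}$. Duality and density give \eqref{eq:difference} for $t=1$, and scaling gives it for all $t\ne0$. Adding the free estimate proves \eqref{eq:main}.
\end{proof}

\section{Threshold lower bound and long-time sharpness}\label{sec:lower}

The lower bound follows by evaluating the threshold term $\Theta$ near the origin.

\begin{proposition}\label{prop:lower}
With an absolute constant $C$, one has
\begin{equation}\label{eq:lower}
\|U_Z(t)\|_{L^1\to L^\infty}\ge\frac Z{4\pi|t|}-C|t|^{-3/2}\log\big(2+Z\sqrt{|t|}\big)
\end{equation}
for all $Z>0$ and $t\neq0$. Consequently, there is an absolute constant $T_0$ such that
\[
\frac Z{8\pi|t|}\le\|U_Z(t)\|_{L^1\to L^\infty}\lesssim\frac Z{|t|}
\qquad\text{whenever }Z^2|t|\ge T_0.
\]
\end{proposition}

\begin{proof}
By \eqref{eq:scaling}, it suffices to prove \eqref{eq:lower} for $t=1$. Fix $Z$ and let $(L,R)\to(0,0)$ in \eqref{eq:Theta}. The imaginary part of $\omega$ is odd and $S(0)=\pi/2$, so dominated convergence gives
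\[
\Theta(L,R)\longrightarrow\int_{-1}^1\frac{\cos Z\sigma-1}{\sigma^2}\,d\sigma-\pi Z=-2\pi Z+O(1).
\]
Here we used $\int_\R(1-\cos Z\sigma)\sigma^{-2}\,d\sigma=\pi Z$.

The function $\Theta$ does not depend on $\varepsilon$, and the kernel of $e^{-zH_0}$ is bounded by $(4\pi)^{-3/2}$. By Propositions~\ref{prop:kernel} and~\ref{prop:near}, there is thus a ball $B$ about the origin, depending only on $Z$, such that the kernel of $e^{-zH_Z}\Pac(H_Z)$ equals
\[
\frac Z{4\pi z}+O\big(\log(2+Z)\big)
\]
almost everywhere on $B\times B$. Take $f\in C_c^\infty(B)$ with $f\ge0$ and $\int f=1$, and let $\varepsilon\downarrow0$. Then
\[
\langle U_Z(1)f,f\rangle=\frac Z{4\pi i}+O\big(\log(2+Z)\big),
\]
which proves \eqref{eq:lower}. The last assertion follows from \eqref{eq:lower} and \eqref{eq:main}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BG} M.~Beceanu and M.~Goldberg, \emph{Schr\"odinger dispersive estimates for a scaling-critical class of potentials}, Comm. Math. Phys. \textbf{314} (2012), 471--481.

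\bibitem{BTVZ} A.~Black, E.~Toprak, B.~Vergara and J.~Zou, \emph{Pointwise decay for radial solutions of the Schr\"odinger equation with a repulsive Coulomb potential}, preprint (2023).

\bibitem{DK} I.~H.~Duru and H.~Kleinert, \emph{Solution of the path integral for the H-atom}, Phys. Lett. B \textbf{84} (1979), 185--188.

\bibitem{FS} S.~Fournais and E.~Skibsted, \emph{Zero energy asymptotics of the resolvent for a class of slowly decaying potentials}, Math. Z. \textbf{248} (2004), 593--633.

\bibitem{GJZ} X.~Gao, Q.~Jia and J.~Zhang, \emph{Sharp dispersive estimates for the Schr\"odinger equation with an attractive Coulomb potential}, arXiv:2609.13639 (2026).

\bibitem{HT} A.~Hoshiya and K.~Taira, \emph{Dispersive estimates for Schr\"odinger operators with negative Coulomb-like potentials in one dimension}, arXiv:2603.29731 (2026).

\bibitem{Ho} L.~Hostler, \emph{Coulomb Green's functions and the Furry approximation}, J. Math. Phys. \textbf{5} (1964), 591--611.

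\bibitem{HP} L.~Hostler and R.~H.~Pratt, \emph{Coulomb Green's function in closed form}, Phys. Rev. Lett. \textbf{10} (1963), 469--470.

\bibitem{JSS} J.-L.~Journ\'e, A.~Soffer and C.~D.~Sogge, \emph{Decay estimates for Schr\"odinger operators}, Comm. Pure Appl. Math. \textbf{44} (1991), 573--604.

\bibitem{Ma} N.~H.~March, \emph{Spatially dependent generalization of Kato's theorem for atomic closed shells in a bare Coulomb field}, Phys. Rev. A \textbf{33} (1986), 88--89.

\bibitem{NIST} F.~W.~J.~Olver, D.~W.~Lozier, R.~F.~Boisvert and C.~W.~Clark (eds.), \emph{NIST Handbook of Mathematical Functions}, Cambridge University Press, 2010.

\bibitem{St} E.~M.~Stein, \emph{Harmonic Analysis: Real-Variable Methods, Orthogonality, and Oscillatory Integrals}, Princeton University Press, 1993.

\bibitem{SD} R.~A.~Swainson and G.~W.~F.~Drake, \emph{A unified treatment of the non-relativistic and relativistic hydrogen atom II: the Green functions}, J. Phys. A \textbf{24} (1991), 95--120.

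\bibitem{Te} G.~Teschl, \emph{Mathematical Methods in Quantum Mechanics}, 2nd ed., American Mathematical Society, 2014.

\end{thebibliography}

\end{document}
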